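\documentclass[12pt,a4paper]{article}
\usepackage{theorem,latexsym,amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\theoremstyle{change}
\theorembodyfont{\rm}
\newtheorem{prop}{Proposition:}[section]
\newtheorem{coro}[prop]{Corollary:}
\newtheorem{defi}[prop]{Definition:}
\newtheorem{lemm}[prop]{Lemma:}
\newtheorem{theo}[prop]{Theorem:}
\newtheorem{nr}[prop]{}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1:}}{\hfill$\square$\par\medskip}
\def\id{\mathrm{id}}
\def\pr{\mathrm{pr}}
\newcommand{\sq}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}
\title{\textbf{Dold Maps and the Realization of\\ Homotopy Pullbacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schwamberger and Vogt showed that realization preserves fibration sequences, up to genuine homotopy equivalence, if the base is path-connected and numerably contractible in each degree. We replace this hypothesis by necessary and sufficient ones. Realization preserves all homotopy pullbacks over a simplicial space $X$ if and only if each degeneracy $X_0\to X_n$ has homotopy sections over the members of a numerable cover. We also characterize the bases over which all fibration sequences are preserved, and the maps whose homotopy pullbacks are all preserved. Genuine versions of the Bousfield--Friedlander theorem follow. Finally, we show that a Kan condition with global continuous fillers is sufficient, while one with numerably local fillers is not.
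\end{abstract}

\section{Introduction}
A \textit{Dold space}, or numerably contractible space, is a space with a numerable cover whose members are nullhomotopic in it. For such spaces many classical weak equivalences turn out to be homotopy equivalences. We study one of these, the map comparing the realization of a homotopy pullback with the homotopy pullback of the realizations.

We work with arbitrary topological spaces and Hurewicz fibrations. A commutative square
$$
\vcenter{\xymatrix{A\ar[r]\ar[d]&E\ar[d]^p\\ B\ar[r]&X}}
\qquad\textrm{is abbreviated to}\qquad \sq AEBX .
$$
It is a \textit{homotopy pullback} if $A\to B\times^h_XE$ is a genuine homotopy equivalence. We write $\|X\|$ for the fat realization of a simplicial space $X$. For proper simplicial spaces it can be replaced by the usual one. E.~Schwamberger and R.~Vogt proved \cite[4.12, 4.16]{SV}:

\begin{theo}\label{old}
Let $X$ be a based simplicial space such that each $X_n$ is a path-connected Dold space. Then realization preserves fibration sequences with base $X$. It also preserves based degreewise homotopy pullbacks as above in which each $B_n$ is a path-connected Dold space.
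\end{theo}

Up to weak equivalence much more is known. There are the sufficient conditions of May \cite{May}, Anderson \cite{And}, and Bousfield and Friedlander \cite{BF}. C.~Rezk \cite{Rezk} characterized the maps whose homotopy pullbacks are all preserved, and showed that every map into $X$ has this property if the simplicial set $\pi_0X$ is constant. Kan fibrations of simplicial spaces have it too, see \cite{MG} and \cite[Thm.~3.14]{BBP}. For genuine homotopy equivalences we know of no result beyond \ref{old} and V.~Puppe's theorem \ref{puppe} below.

\begin{defi}
A map $g:Y\to Z$ is a \textit{Dold map} if $Z$ has a numerable cover by sets $U$ whose inclusions factor through $g$ up to homotopy. A map $p:E\to X$ of simplicial spaces is a \textit{realization fibration} if every degreewise homotopy pullback with right side $p$ realizes to a homotopy pullback.
\end{defi}

The second term is Rezk's. We call his notion, formed with weak equivalences, a \textit{weak realization fibration}. Let $\sigma_n:X_0\to X_n$ be the iterated degeneracy and $\iota_n:X_n\to X_0\subset\|X\|$ the first vertex map. We regard spaces as constant simplicial spaces. Our main result is

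\begin{theo}\label{main}
For a simplicial space $X$ the following are equivalent.
\begin{enumerate}
\item Each $\sigma_n:X_0\to X_n$ is a Dold map.
\item Realization preserves all degreewise homotopy pullbacks over $X$.
\item The map $X_0\to X$ is a realization fibration.
\item Every degreewise weak equivalence $E\to X$ is a realization fibration.
\end{enumerate}
\end{theo}

There are no basepoints and no conditions on $B$ or $E$. The spaces $X_n$ need be neither connected nor Dold spaces. For example, (1) holds for the bar construction $X_n=Y\times M^n\times Z$ of a monoid $M$ which is a path-connected Dold space, acting on arbitrary spaces $Y$ and $Z$. Homotopy groups cannot distinguish the maps in (4) from the identity. So if (1) fails, no condition on the homotopy groups of the fibers can take its place.

For fibration sequences the exact condition is the following.

\begin{theo}\label{fib}
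Let $X$ be a based simplicial space and $\Phi_n$ the homotopy fiber of $\iota_n:X_n\to\|X\|$. The following are equivalent.
\begin{enumerate}
\item Realization preserves all based fibration sequences with base $X$.
\item Each $\Phi_n$ has a numerable cover by sets on which $\Phi_n\to X_n$ is homotopic to the constant map to the basepoint.
\end{enumerate}
If $\|X\|$ is a path-connected Dold space, for instance if $X_0$ is one, these conditions hold if and only if each $X_n$ is a path-connected Dold space.
\end{theo}

In particular, for reduced simplicial spaces the hypothesis on $X$ in \ref{old} is necessary in every degree.

Over a general base we can say which maps are realization fibrations. Let $p:E\to X$ be a degreewise fibration. A map $f:Z\to X_n$ determines a simplicial map $Z\times\Delta[n]\to X$, $(z,\theta)\mapsto\theta^*f(z)$. Let $E[f]$ be the pullback of $E$ along it. We call $f$ \textit{regular} if $\|E[v^*f]\|\to\|E[f]\|$ is a homotopy equivalence for each vertex $v:[0]\to[n]$.

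\begin{theo}\label{crit}
A degreewise fibration $p:E\to X$ is a realization fibration if and only if $\id_{X_n}$ is regular for all $n$. If the $X_n$ are Dold spaces, it suffices that one point $*\to X_n$ in each path-component of each $X_n$ is regular.
\end{theo}

Sections 2 and 3 collect what we need about Dold maps and fat realizations. The three theorems are proved in Section 4. In Section 5 we derive genuine forms of the Bousfield--Friedlander theorem and of the theorem on Kan fibrations. Section 6 contains counter examples. One of them shows that the statements \cite[4.12, 4.13]{SV}, made there for semisimplicial spaces, need degeneracies. Numbers refer to the arXiv version of \cite{SV}, and our proofs do not use \ref{old}.

Theorem \ref{crit} is the genuine counterpart of Rezk's criterion \cite[Prop.~5.10]{Rezk}, and the idea of proving it by descent is his. Likewise (1)$\Rightarrow$(2) in \ref{main} is the counterpart of his result on constant $\pi_0X$. The converse implications in \ref{main} and \ref{fib} need a different argument, given in \ref{key}. We have not found them in the literature, even for weak equivalences.

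\section{Dold maps}
A \textit{cozero set} is a set $u^{-1}(]0,1])$ for a map $u$ to $[0,1]$. The cozero sets of a partition of unity, locally finite or not, form a numerable cover \cite[2.6]{SV}.

\begin{defi}
A map $f:Z\to X$ \textit{lifts numerably} through $g:Y\to X$ if $Z$ has a numerable cover by sets $U$ such that $f|U\simeq gl_U$ for some $l_U:U\to Y$.
\end{defi}

Thus $g$ is a Dold map iff $\id_X$ lifts numerably through $g$. A nonempty space $X$ is a path-connected Dold space iff $*\to X$ is a Dold map. A map into a Dold space is a Dold map iff it is surjective on path-components.

\begin{lemm}\label{lift}
\begin{enumerate}
\item A countable cover by cozero sets is numerable.
\item Let $f$ lift numerably through $g$. Then so does every map homotopic to a composite $fh$, and $kf$ lifts numerably through $kg$. If $g$ lifts numerably through $g'$, so does $f$.
\item The projection $Z\times^h_XY\to Z$ is a Dold map iff $f$ lifts numerably through $g$. This is always the case if $g$ is a Dold map.
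\end{enumerate}
\end{lemm}

\begin{proof}
(1) If the cover is given by $u_1,u_2,\dots$, use the partition of unity $2^{-i}u_i/\sum_j2^{-j}u_j$.

(2) Only the last claim needs an argument. Choose partitions of unity $\{u_\alpha\}$ on $Z$ and $\{v_\beta\}$ on $Y$ with $f\simeq gl_\alpha$ on $\{u_\alpha>0\}$ and $g\simeq g'm_\beta$ on $\{v_\beta>0\}$. The functions $u_\alpha\cdot(v_\beta l_\alpha)$, extended by $0$, form a partition of unity, and $f\simeq g'm_\beta l_\alpha$ on their cozero sets.

(3) A map $l_U$ with a homotopy $f|U\simeq gl_U$ is a section of the projection over $U$. Conversely, a homotopy section yields such an $l_U$.
\end{proof}

We use the homotopy invariance and the pasting rule for homotopy pullbacks freely. The next lemma extends \cite[1.4, 1.5]{SV}.

\begin{lemm}\label{cancel}
Let $D'\to D$ be a Dold map and $\sq{C'}{C}{D'}{D}$ a homotopy pullback.
\begin{enumerate}
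\item If $C'\to D'$ is a homotopy equivalence, so is $C\to D$.
\item A square $\sq{C}{C''}{D}{D''}$ is a homotopy pullback if its composite with the given square is one.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We may assume that $C\to D$ is a fibration and that $C'$ is the strict pullback. Then $C'\to D'$ is shrinkable, i.e.\ fiber homotopy equivalent to $\id_{D'}$ \cite[6.2]{Dold}. If $U\subset D$ factors through $D'$ up to homotopy, then $C|U$ is fiber homotopy equivalent to a pullback of $C'$, and hence shrinkable. A map which is shrinkable over the members of a numerable cover is shrinkable \cite[3.2]{Dold}.

(2) The homotopy pullback along $D'\to D$ of the map $C\to D\times^h_{D''}C''$ is a homotopy equivalence. Apply (1) to the Dold map $D'\times^h_{D''}C''\to D\times^h_{D''}C''$.
\end{proof}

\section{Elementary properties of the realization}

\begin{nr}\label{facts}
We recall some standard facts, see \cite[App.~A]{Seg} and \cite[\S\S1, 2]{ERW}. The constructions in (2) and (3) only involve products with compact Hausdorff spaces, so they are valid for all spaces.
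\begin{enumerate}
\item Fat realization takes degreewise homotopy equivalences to homotopy equivalences, and degreewise weak equivalences to weak equivalences. If each $P_k$ has the homotopy type of a $CW$-complex, so has $\|P\|$.
\item A bisemisimplicial space can be realized in either order.
\item If an augmented semisimplicial space $P\to Z$ has an extra degeneracy, then $\|P\|\to Z$ is a homotopy equivalence. Simplicial homotopies induce homotopies of fat realizations.
\end{enumerate}
By (3), each vertex of $\Delta[n]$ induces a homotopy equivalence $\|P\|\to\|P\times\Delta[n]\|$ for every simplicial space $P$. For a space $Z$ the augmentation $\|Z\times\Delta[n]\|\to Z$ is a homotopy equivalence.
\end{nr}

As in \cite{SV}, the basic tool is the following theorem of V.~Puppe \cite{VP}; compare \cite[1.6]{Seg}.

\begin{theo}\label{puppe}
Let $P'\to P$ be a map of semisimplicial spaces such that the square formed with each face map is a homotopy pullback. Then $\sq{P'_0}{\|P'\|}{P_0}{\|P\|}$ is a homotopy pullback.
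\end{theo}

\begin{lemm}\label{stars}
For a semisimplicial space $P$ there are cozero sets $U_m\subset\|P\|$ and maps $\rho_m:U_m\to P_m$, $m\ge0$, with the following properties.
\begin{enumerate}
\item If $x\in P_m$ and $t$ is interior to $\Delta^m$, then $[x,t]\in U_m$ and $\rho_m[x,t]=x$.
\item For each augmentation $\pi:P\to Z$ we have $\pi\rho_m=\|\pi\|$ on $U_m$.
\item The inclusion of $U_m$ is homotopic to $\iota_m\rho_m$.
\end{enumerate}
In particular, $P_0\to\|P\|$ is a Dold map.
\end{lemm}

\begin{proof}
We use the open stars of the barycentric subdivision. List the coordinates of $t\in\Delta^k$ in decreasing order as $t_{(0)}\ge t_{(1)}\ge\cdots$, followed by zeros. The function $[x,t]\mapsto t_{(m)}-t_{(m+1)}$ is well defined and continuous on $\|P\|$. Let $U_m$ be its cozero set. For $[x,t]\in U_m$ the $m+1$ largest coordinates determine an $m$-face of $\Delta^k$, which is locally constant in $t$. Let $\rho_m[x,t]$ be the corresponding face of $x$. This respects the identifications and is continuous because $U_m$ is open. Properties (1) and (2) are clear. For (3), move $t$ linearly to the first vertex of that face. The $U_m$ cover $\|P\|$ by (1), so the last claim follows from \ref{lift}(1).
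\end{proof}

\begin{lemm}\label{univ}
Let $P'\to P$ be a map of augmented semisimplicial spaces over a map $Z'\to Z$. If each $\sq{P'_k}{Z'}{P_k}{Z}$ is a homotopy pullback, so is $\sq{\|P'\|}{Z'}{\|P\|}{Z}$.
\end{lemm}

\begin{proof}
By the pasting rule $P'\to P$ satisfies the hypothesis of \ref{puppe}. The composite of the square in \ref{puppe} with the square in question is the given square for $k=0$. Apply \ref{cancel}(2) and \ref{stars}.
\end{proof}

\section{Simplicial spaces}
The mapping path construction replaces any map of simplicial spaces by a degreewise fibration $p:E\to X$. For $B\to X$ put $E_B=B\times_XE$. By \ref{facts}(1), the original map is a realization fibration iff
\begin{equation}\label{rf}
\sq{\|E_B\|}{\|E\|}{\|B\|}{\|X\|}
\end{equation}
is a homotopy pullback for every $B\to X$. In that case, by the pasting rule, every map $B'\to B$ over $X$ gives a homotopy pullback
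\begin{equation}\label{rf2}
\sq{\|E_{B'}\|}{\|E_B\|}{\|B'\|}{\|B\|}.
\end{equation}

Now let $p$ be any degreewise fibration, and let $f:Z\to X_n$ and $g:Z'\to Z$ be maps. Each $E[f]_k\to Z$ is a fibration, and $E[fg]_k$ is its pullback along $g$. By \ref{univ},
\begin{equation}\label{base}
\sq{\|E[fg]\|}{\|E[f]\|}{Z'}{Z}
\end{equation}
is a homotopy pullback.

\begin{lemm}\label{reg}
\begin{enumerate}
\item If $f$ is regular, so is $fg$.
\item If $fg$ is regular and $\|E[f]\|\to Z$ lifts numerably through $g$, then $f$ is regular. This applies in particular if $g$ is a Dold map.
\item The map $\sigma_n:X_0\to X_n$ is regular.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $v$ be a vertex. By (\ref{base}) for $f$ and for $v^*f$,
$$
\sq{\|E[v^*fg]\|}{\|E[v^*f]\|}{\|E[fg]\|}{\|E[f]\|}
$$
is a homotopy pullback. This proves (1). Under the hypothesis of (2) its bottom map is a Dold map by (\ref{base}) and \ref{lift}(3), so \ref{cancel}(1) applies. For (3), the map $X_0\times\Delta[n]\to X$ factors through the projection to $X_0$. Hence $E[\sigma_n]=E[\id_{X_0}]\times\Delta[n]$, and \ref{facts} applies.
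\end{proof}

\begin{proof}[Proof of \ref{crit}]
If $p$ is a realization fibration, apply (\ref{rf2}) to the vertex inclusions $X_n\times\Delta[0]\to X_n\times\Delta[n]$. Their realizations are homotopy equivalences, so $\id_{X_n}$ is regular.

Conversely, let all $\id_{X_n}$ be regular. By \ref{reg}(1) every $f:Z\to X_n$ is regular. Let $\theta:[m]\to[n]$ and $g:Z'\to Z$. Precomposing with the inclusion of a vertex of $\Delta[m]$ shows that $\|E[\theta^*fg]\|\to\|E[fg]\|$ is a homotopy equivalence. So by (\ref{base})
\begin{equation}\label{cart}
\sq{\|E[\theta^*fg]\|}{\|E[f]\|}{\|Z'\times\Delta[m]\|}{\|Z\times\Delta[n]\|}
\end{equation}
is a homotopy pullback.

Given $B\to X$, form the bar resolution $R_\bullet\to B$ by the simplicial spaces
$$
R_q=\coprod_{[n_0]\to\cdots\to[n_q]}B_{n_q}\times\Delta[n_0].
$$
The $i$-th face map omits $[n_i]$. In simplicial degree $k$ the summands of $R_q$ are copies of $B_{n_q}$ indexed by the chains $[k]\to[n_0]\to\cdots\to[n_q]$. Inserting $\id_{[k]}$ at the front is an extra degeneracy over $B_k$. It pulls back to an extra degeneracy of $(E_{R_\bullet})_k\to(E_B)_k$. By \ref{facts} the augmentations induce homotopy equivalences
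$$
\big\|[q]\mapsto\|R_q\|\big\|\to\|B\|,\qquad
\big\|[q]\mapsto\|E_{R_q}\|\big\|\to\|E_B\|.
$$
On each summand, a face map of $R_\bullet$ has the form $g\times\theta$. By (\ref{cart}), Theorem \ref{puppe} applies to $\|E_{R_\bullet}\|\to\|R_\bullet\|$. So (\ref{rf2}) is a homotopy pullback for $B'=R_0$, and hence for its summand $B'=B_0\times\Delta[0]$. Writing $\beta:B_0\to X_0$ for the given map, we have shown that the left square in
$$
\xymatrix{
\|E[\beta]\|\ar[r]\ar[d]&\|E_B\|\ar[r]\ar[d]&\|E\|\ar[d]\\
\|B_0\times\Delta[0]\|\ar[r]&\|B\|\ar[r]&\|X\|
}
$$
is a homotopy pullback. The outer square is the composite of (\ref{cart}) for $f=\id_{X_0}$, $g=\beta$, $\theta=\id$ with the left square for the case $B=X$. So it is a homotopy pullback too. The lower left map is a Dold map by \ref{stars}. By \ref{cancel}(2), (\ref{rf}) is a homotopy pullback.

For the last claim, the chosen points define a regular map from a discrete space to $X_n$. It is a Dold map, so \ref{reg}(2) applies.
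\end{proof}

To prove the converse implications we must produce numerable covers from homotopy equivalences. Let $j:Y\to X_0$ be a map and $(W,w_0)$ a based space. Define a simplicial space $X(j,W)$ over $X$ by
$$
X(j,W)_k=\big(X_k\sqcup(Y\times W)\big)\big/\big((y,w_0)\sim\sigma_kj(y)\big),
$$
where the projection to $X_k$ sends $(y,w)$ to $\sigma_kj(y)$.

\begin{prop}\label{key}
Let $W$ be a compact metric space whose \v Cech cohomology $\check H^*(W,w_0)$ is not zero. Suppose that $X(j,W)\to X$ is a realization fibration. Let $f:Z\to X_n$ and $l:Z\to Y$ be maps with $\iota_nf\simeq\iota_0jl$. Then $f$ lifts numerably through $\sigma_nj$.
\end{prop}

\begin{proof}
We may assume $n\ge1$: for $n=0$, apply the result to $\sigma_1f$ and compose with a face map. Let $p:E\to X$ be the mapping path fibration of $X(j,W)\to X$. Collapsing $X$ to $w_0$ defines a simplicial map $r:E\to W$. Constant paths define $i:Y\times W\to E_0$ with $pi=j\,\pr_Y$ and $ri=\pr_W$. The part of $X(j,W)_k$ over $W\setminus\{w_0\}$ is $Y\times(W\setminus\{w_0\})$. Hence:
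\begin{itemize}
\item[$(*)$] On $r^{-1}(W\setminus\{w_0\})\subset E_k$ the map $p$ factors through $\sigma_kj$ up to homotopy.
\end{itemize}
Map $B=Z\times\Delta[n]$ to $X$ by means of $f$. Put $B'=Z\times\partial\Delta[n]$, $P=E_B$ and $P'=E_{B'}$. We have maps
$$
\pi:\|P\|\to Z,\qquad r:\|P\|\to W,\qquad\kappa:\|P\|\to\Delta^n,
$$
which send $[(z,\theta,e),t]$ to $z$, $r(e)$ and $\theta_*t$. The maps $\pi$ and $\kappa$ factor through $\|B\|$, the map $r$ factors through $\|E\|$, and $\kappa$ sends $\|P'\|$ to $\partial\Delta^n$.

\textit{Step 1: a family of singular simplices in $\|P\|$.} Consider the map $Z\times W\to\|B\|$ sending $(z,w)$ to the vertex $(z,0)$, and the map $Z\times W\to\|E\|$ sending $(z,w)$ to $i(l(z),w)$. By hypothesis they become homotopic in $\|X\|$. Since (\ref{rf}) is a homotopy pullback, there is a map $a:Z\times W\to\|P\|$ lifting both up to homotopy. In particular $\pi a\simeq\pr_Z$ and $ra\simeq\pr_W$.

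The map $Z\times W\times\Delta^n\to\|B\|$, $(z,w,t)\mapsto[(z,\id),t]$, restricts to a map $\chi:Z\times W\times\partial\Delta^n\to\|B'\|$. In $\|B\|$ it is homotopic to the projection of $a\,\pr_{Z\times W}$. Since (\ref{rf2}) is a homotopy pullback, there is a map
$$
b:Z\times W\times\partial\Delta^n\to\|P'\|
$$
which lifts $\chi$ up to homotopy and is homotopic in $\|P\|$ to $a\,\pr_{Z\times W}$. As $\Delta^n$ is the cone on its compact boundary, the latter homotopy extends $b$ to a map
$$
\phi:Z\times W\times\Delta^n\to\|P\|.
$$
We have $\pi\phi\simeq\pr_Z$ and $r\phi\simeq\pr_W$. Moreover $\kappa b$ is homotopic to the projection, as a map into $\partial\Delta^n$.

\textit{Step 2: for each $z\in Z$ there is a point $(w,t)$ such that $r\phi(z,w,t)\ne w_0$ and $\kappa\phi(z,w,t)\notin\partial\Delta^n$.} The map $\psi=(r\phi,\kappa\phi)(z,-,-)$ is a self-map of the pair $(W\times\Delta^n,W\times\partial\Delta^n)$. On each of the two spaces it is homotopic to the identity. By the five lemma it induces an automorphism of the \v Cech cohomology of the pair. Suppose that its image lies in
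$$
T=(W\times\partial\Delta^n)\cup(\{w_0\}\times\Delta^n).
$$
Then $\psi^*$ vanishes on the image of
$$
\check H^*(W\times\Delta^n,T)\to\check H^*(W\times\Delta^n,W\times\partial\Delta^n).
$$
But this homomorphism is the injection $\check H^{*-n}(W,w_0)\to\check H^{*-n}(W)$ of a nonzero group, a contradiction.

\textit{Step 3: the cover.} The conditions of Step 2 are open, so $(w,t)$ can be taken from a fixed countable dense subset $D\subset W\times\Delta^n$. Let $G_k\subset P_k$ be the cozero set of all $(z',\theta,e)$ with $\theta:[k]\to[n]$ surjective and $r(e)\neq w_0$. Take $U_k$ and $\rho_k$ from \ref{stars} for $P$. For $d\in D$ and $k\ge0$ put
$$
V_{d,k}=\{z\in Z;\ \phi(z,d)\in U_k\textrm{ and }\rho_k\phi(z,d)\in G_k\}.
$$
This is a cozero set, being the cozero set of a bounded function on a cozero set. Given $z$, choose $d$ as in Step 2 and write $\phi(z,d)=[x,u]$ with $x\in P_k$ and $u$ interior to $\Delta^k$. Then $x\in G_k$, so $z\in V_{d,k}$ by \ref{stars}(1). By \ref{lift}(1) the $V_{d,k}$ form a numerable cover of $Z$.

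For each surjection $\theta$ choose a section $\delta:[n]\to[k]$. A point $(z',\theta,e)\in G_k$ satisfies
$$
f(z')=\delta^*\theta^*f(z')=\delta^*p(e).
$$
By $(*)$, the map $f\pi:G_k\to X_n$ factors up to homotopy through $\delta^*\sigma_kj=\sigma_nj$. On $V_{d,k}$ we have $f\simeq f\pi\phi(-,d)=f\pi\rho_k\phi(-,d)$ by \ref{stars}(2). So $f|V_{d,k}$ factors through $\sigma_nj$ up to homotopy.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Assume (1) and let $E\to X$ be a degreewise fibration. By \ref{reg}(3) and (2) each $\id_{X_n}$ is regular, so (2) follows from \ref{crit}. Clearly (2) implies (3) and (4).

Each of (3) and (4) implies (1) by \ref{key}, applied with $j=\id_{X_0}$, $f=\id_{X_n}$ and $l$ the first vertex map, for a suitable $W$.

For (3) take $W=S^0$. Then $X(j,W)=X\sqcup X_0$, and a sum of two realization fibrations over $X$ is a realization fibration.

For (4) let $C$ be the Warsaw circle. It is a weakly contractible compact metric space with $\check H^1(C)\cong\mathbb Z$. Let $W$ be $C$ with a whisker attached, based at the free end. Then $X(j,W)_k$ is the double mapping cylinder of $X_k\leftarrow X_0\to X_0\times C$. The right-hand map is a weak equivalence, so the inclusion of $X_k$ is one \cite[6.7.9]{tD}. Hence its retraction $X(j,W)_k\to X_k$ is a weak equivalence.
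\end{proof}

\begin{proof}[Proof of \ref{fib}]
Let $E\to X$ be the degreewise path fibration. Then $E_B$ is the degreewise homotopy fiber of $B\to X$, and $\|E\|$ is contractible. Condition (1) means that (\ref{rf}) is a homotopy pullback for all based $B\to X$. Adding a disjoint basepoint shows that it then holds for all $B\to X$. So (1) says that $*\to X$ is a realization fibration. Condition (2) says that $\Phi_n\to X_n$ lifts numerably through the basepoint $*\to X_n$.

For (1)$\Rightarrow$(2) apply \ref{key} with $Y=*$, $W=S^0$ and $f:\Phi_n\to X_n$.

Assume (2), and let $\pi:\|E[\id_{X_n}]\|\to X_n$ be the augmentation. By \ref{facts}, $\iota_n\pi$ is homotopic to the composite
$$
\|E[\id_{X_n}]\|\to\|X_n\times\Delta[n]\|\to\|X\|,
$$
which factors through the contractible space $\|E\|$. So $\pi$ factors through $\Phi_n$, and therefore lifts numerably through the basepoint. The basepoint factors through $\sigma_n$, so it is regular by \ref{reg}(3) and (1). By \ref{reg}(2), $\id_{X_n}$ is regular, and (1) follows from \ref{crit}.

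If $*\to\|X\|$ is a Dold map, so is $\Phi_n\to X_n$ by \ref{lift}(3). By \ref{lift}(2), condition (2) then holds iff each $*\to X_n$ is a Dold map. Finally, if $*\to X_0$ is a Dold map, so is $*\to\|X\|$ by \ref{stars}.
\end{proof}

\section{From weak to genuine equivalences}
By \ref{facts}(1) every realization fibration is a weak one. We give two situations in which weak criteria yield genuine conclusions. Recall from \cite[Thm.~B.4]{BF} that $p:E\to X$ is a weak realization fibration if $E$ and $X$ satisfy the $\pi_*$-Kan condition and $\pi_0p$ is a Kan fibration.

\begin{theo}\label{cw}
Suppose that each $X_n$ is a Dold space and that the homotopy fibers of each $p_n:E_n\to X_n$ have the homotopy type of $CW$-complexes. If $p$ is a weak realization fibration, for instance under the hypotheses of Bousfield and Friedlander, then $p$ is a realization fibration.
\end{theo}

\begin{proof}
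We may assume that $p$ is a degreewise fibration. For a point $x:*\to X_n$ and a vertex $v$, the map $\|E[v^*x]\|\to\|E[x]\|$ is a weak equivalence by the weak form of (\ref{rf2}). In each degree $E[x]$ and $E[v^*x]$ are sums of fibers of $p$. So both realizations have the homotopy type of $CW$-complexes, and $x$ is regular. Apply \ref{crit}.
\end{proof}

Neither hypothesis can be omitted, by \ref{line} and \ref{main}(4). We also obtain the converse of Rezk's result.

\begin{coro}
Every map into $X$ is a weak realization fibration if and only if $\pi_0X$ is constant.
\end{coro}

\begin{proof}
Both conditions are invariant under degreewise weak equivalences, so we may assume that each $X_n$ is a $CW$-complex. Since $\sigma_n$ has a left inverse, condition \ref{main}(1) then says that $\pi_0X$ is constant. This gives one implication. For the other, the homotopy fibers of $\sigma_n$ have the homotopy type of $CW$-complexes \cite{Mil}. So if $X_0\to X$ is a weak realization fibration, \ref{cw} gives \ref{main}(3).
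\end{proof}

The second method needs no hypotheses on the spaces. For a space $T$ and a simplicial space $P$, let $\hom(T,P)$ be the simplicial set of continuous maps $T\to P_k$. Let $S(T,P)$ be the bisimplicial set $(k,l)\mapsto\hom(T\times\Delta^l,P_k)$. The following is the usual Yoneda argument.

\begin{lemm}\label{yoneda}
Let $h:P\to P'$ be a map of simplicial spaces. If $\hom(T,h)$ is a weak equivalence for all $T$, or if the diagonal of $S(T,h)$ is one for all $T$, then $\|h\|$ is a homotopy equivalence.
\end{lemm}

\begin{proof}
Assume the first hypothesis. Put
$$
C_q(P)=\coprod_{T_0\to\cdots\to T_q}T_0\times\hom(T_q,P),
$$
where the sum runs over all chains of maps between the spaces $P_k$, $P'_k$, $k\ge0$. Evaluation is an augmentation $C_\bullet(P)\to P$. In degree $k$ it has an extra degeneracy, obtained by appending $\id_{P_k}$ to a chain $T_0\to\cdots\to T_q\to P_k$. The same holds for $P'$. By \ref{facts} it suffices to show that each $\|C_q(h)\|$ is a homotopy equivalence. For a simplicial set $K$ the map $\|T_0\times K\|\to T_0\times\|K\|$ is a homotopy equivalence by \ref{univ}. So the claim follows because $\|\hom(T_q,h)\|$ is a weak equivalence of $CW$-complexes.

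For the second hypothesis, let $DP$ be the simplicial space whose $k$-th space consists of the maps $\Delta^k\to P_k$, with the compact-open topology. The constant maps define a degreewise homotopy equivalence $P\to DP$, and $\hom(T,DP)$ is the diagonal of $S(T,P)$. Apply the first case to $Dh$.
\end{proof}

For a horn $\Lambda=\Lambda^k_i$ let $P(\Lambda)\subset\prod_{j\neq i}P_{k-1}$ be the space of $\Lambda$-horns in $P$. The \textit{horn maps} of $p$ are the maps $E_k\to X_k\times_{X(\Lambda)}E(\Lambda)$.

\begin{theo}\label{kan}
A degreewise fibration $p:E\to X$ is a realization fibration in each of the following cases.
\begin{enumerate}
\item All horn maps of $p$ have continuous sections.
\item For every space $T$ the map $S(T,p)$ is a weak realization fibration, for instance by the theorem of Bousfield and Friedlander.
\end{enumerate}
\end{theo}

\begin{proof}
A vertex inclusion $X_n\times\Delta[0]\to X_n\times\Delta[n]$ is a simplicial homotopy equivalence, and remains one after any functor is applied degreewise. Let $h:E[v^*\id_{X_n}]\to E[\id_{X_n}]$ be its pullback along $p$. The functors $\hom(T,-)$ and $S(T,-)$ preserve pullbacks.

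In case (1), $\hom(T,p)$ is a Kan fibration, so $\hom(T,h)$ is a weak equivalence by right properness. In case (2), each $S(T,p)_{k,\bullet}$ is a Kan fibration. So pullbacks along $S(T,p)$ are degreewise homotopy pullbacks, and the diagonal of $S(T,h)$ is a weak equivalence. Now apply \ref{yoneda} and \ref{crit}.
\end{proof}

\section{Counter examples}
Theorem \ref{fib} concerns all fibration sequences over $X$ at once, and we do not claim that its condition is necessary for a single one. But even the path fibration need not be preserved over a path-connected base.

\begin{prop}\label{line}
There is a reduced simplicial space $X$ with all $X_n$ path-connected such that $\|\Omega X\|$ is contractible and $\Omega\|X\|$ is not.
\end{prop}

\begin{proof}
Let $L\subset\mathbb R^2$ be a line of irrational slope through $0$. Let $G$ be its image in the torus, with the subspace topology, and let $X$ be the nerve of the group $G$. A based loop in $G$ lifts to a path in a countable union of lines parallel to $L$, and hence to a loop in $L$. So $\Omega G\cong\Omega L$ and $\|\Omega X\|$ are contractible. By \ref{puppe}, applied to the simplicial universal bundle, $\Omega\|X\|\simeq G$. If $G$ were contractible, its inclusion in the torus would lift to $\mathbb R^2$, giving a continuous inverse of $L\to G$. This is impossible, since an unbounded sequence in $L$ converges to $0$ in the torus.
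\end{proof}

Here $*\to X$ is a weak realization fibration with contractible homotopy fibers, but not a realization fibration.

In view of \ref{main} one might expect local sections to suffice in \ref{kan}(1). They do not, because of the following failure of Whitehead's theorem. It is analogous to the failure of hypercompleteness in an $\infty$-topos, compare \cite[\S A.5]{Lur}.

\begin{prop}\label{borsuk}
There is a based space $W$ which is not contractible, although $\Omega^kW$ is a path-connected Dold space for every $k\ge0$.
\end{prop}

\begin{proof}
Call a space locally contractible if each neighborhood of a point contains a neighborhood of that point which is nullhomotopic in it. K.~Borsuk \cite{Bor} constructed a locally contractible compact metric space whose Betti numbers are all positive. One of its finitely many path-components, say $Y$, has homology in infinitely many degrees. Being compact, $Y$ does not have the homotopy type of a $CW$-complex.

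The loop space of a locally contractible metric space $M$ is again locally contractible (compare \cite{Wada}). Indeed, let $\gamma$ be a loop and $\varepsilon>0$. Subdivide $[0,1]$ into intervals $J_i=[t_{i-1},t_i]$ such that $\gamma(J_i)\subset V_i\subset U_i$, where $V_i$ is open and nullhomotopic in $U_i$, and $U_i$ has diameter less than $\varepsilon$. For each inner point $t_i$ choose an open neighborhood $O_i$ of $\gamma(t_i)$ which contracts to $\gamma(t_i)$ within $V_i\cap V_{i+1}$. The loops $\omega$ with $\omega(J_i)\subset V_i$ and $\omega(t_i)\in O_i$ form a neighborhood $N$ of $\gamma$. Inserting the track of $\omega(t_i)$ on both sides of $t_i$ deforms $N$ into the product of the spaces of paths in $V_i$ from $\gamma(t_{i-1})$ to $\gamma(t_i)$. Since $V_i$ is nullhomotopic in $U_i$, the $i$-th factor is nullhomotopic in the corresponding space of paths in $U_i$. All loops which occur are $\varepsilon$-close to $\gamma$. This proves the assertion.

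So all $\Omega^kY$ are metrizable and locally contractible, and hence Dold spaces. Let $K\to Y$ be a based $CW$-approximation and $W$ its homotopy fiber. Then $W$ is weakly contractible, so each $\Omega^kW$ is path-connected. The fibration $\Omega^kW\to\Omega^kK$ has a base of the homotopy type of a $CW$-complex \cite{Mil}, and its nonempty fibers are homotopy equivalent to $\Omega^{k+1}Y$. The total space of a fibration whose base and fibers are Dold spaces is a Dold space \cite[3.9]{SV}. So $\Omega^kW$ is one. If $W$ were contractible, $K\to Y$ would be a homotopy equivalence by \ref{cancel}(1).
\end{proof}

\begin{coro}
There is a map $p:E\to\Delta[1]$ which is not a realization fibration, although all its horn maps are fibrations with sections over the members of a numerable cover.
\end{coro}

\begin{proof}
Take $(W,w_0)$ from \ref{borsuk}. For $\theta:[k]\to[1]$ let $F_\theta\subset\Delta^k$ be the face spanned by $\theta^{-1}(1)$. Let $E_k$ be the sum over $\theta$ of the spaces of maps $\Delta^k\to W$ sending $F_\theta$ to $w_0$. Over $\theta$, the horn map is restriction to the horn $\Lambda^k_i\subset\Delta^k$. There are three cases.
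\begin{enumerate}
\item If $F_\theta\subset\Lambda^k_i$, it is a fibration, and a retraction $\Delta^k\to\Lambda^k_i$ gives a section.
\item If $F_\theta=\Delta^k$, it is the identity of a point.
\item If $F_\theta$ is the face opposite to the vertex $i$, it is the restriction of based maps $D^k\to W$ to $S^{k-1}$. This is a fibration with nonempty total space over the path-connected Dold space $\Omega^{k-1}W$, so it has sections over the members of a numerable cover.
\end{enumerate}
The fibers of $p$ over the two vertices have realizations homotopy equivalent to $W$ and to a point. So the edge of $\Delta[1]$ is not regular.
\end{proof}

Finally, our results cannot be extended to semisimplicial spaces.

\begin{prop}
There is a based semisimplicial space $X$ with all $X_n$ connected finite complexes such that $\|\Omega X\|$ and $\Omega\|X\|$ are not weakly equivalent.
\end{prop}

\begin{proof}
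Let $X_1=S^1$ and $X_n=*$ for $n\ne1$. Then $\|X\|$ arises from the contractible complex $\|*\|$ by attaching one $2$-cell, so $\pi_1\Omega\|X\|\cong\pi_2S^2\cong\mathbb Z$. Since $\Omega S^1\simeq\mathbb Z$, the space $\|\Omega X\|$ is homotopy equivalent to an infinite wedge of circles.
\end{proof}

The proof of \cite[4.12]{SV} uses that fat realization preserves products up to homotopy, and this requires degeneracies. For simplicial spaces the statements \cite[4.12, 4.13, 4.16]{SV} are correct, and they are contained in \ref{main}.

\end{document}
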